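\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\begin{center}
{\Large \bf Confined motions in relativistic action at a distance\\ and in its field theory}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 1cm

\begin{abstract}
Rivacoba's relativistic action-at-a-distance theory of a linear potential corresponds to the fourth-order field theory of Kiskis. We show that the two theories share a large family of exact solutions that exist and stay confined for all time. For two equal masses in mirror-symmetric motion in three dimensions, the mean position and mean velocity over one light-crossing time can be prescribed at will, with no restriction on the coupling or the energy. The separation never exceeds an absolute constant times the energy divided by the string tension. For arbitrary masses we obtain confined solutions with prescribed initial positions and velocities below an explicit relativistic threshold. We also show that the energy, although indefinite as a functional, is positive on every bounded mirror-symmetric solution.
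\end{abstract}

PACS No. 03.30.+p, 03.50.-z, 02.30.Ks.

\medskip

Newtonian action at a distance leads to ordinary differential equations, which can be solved step by step in time. This is not so in the relativistic theories of Fokker, Wheeler and Feynman \cite{fokker,wheeler}. There the force on a particle depends on the past and on the future of the other particles, and even the existence of motions requires proof. In electrodynamics, Schild found circular orbits \cite{schild}. Global solutions have been constructed for charges on a line \cite{driver,line}, and solutions on finite time intervals for extended charges in space \cite{bdd}. Perturbative methods apply when the delays are small \cite{yang}.

A theory of this type with a linear potential was introduced by Rivacoba \cite{rivacoba} and by Weiss \cite{weiss}. Its correspondence with the field theory of Kiskis \cite{kiskis} was established by Duviryak \cite{duv1} and by Louis-Martinez \cite{lm}. That correspondence identifies the equations of the two formulations. It does not say whether they have solutions with given data, or whether the particles stay together. Confinement does not follow from the nonrelativistic potential, because the relativistic interaction energy has no definite sign. To our knowledge, the only exact solutions in the literature, apart from elementary motion on a line, are circular orbits \cite{rivacoba,weiss}. Nearby orbits have been treated in the linear approximation \cite{duv2}. The two-body problem has been reduced to quadratures for a different, time-asymmetric model, which obeys ordinary differential equations \cite{duv1}.

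In this paper we prove existence and confinement for the time-symmetric two-body problem, in both formulations. We first recall the equations and state the results. We then rewrite the force as an exchange of momentum along light rays, and solve a problem in which the particles are held at rest outside a finite time interval. The main step is a maximum principle for the virial. It bounds the size of the system by its energy, independently of the length of the interval.

We put $c=1$, use the metric ${\rm diag}(+1,-1,-1,-1)$, and write the world lines as $z_i(t)=(t,\vec x_i(t))$, $i=1,2$. A dot denotes $d/dt$, and $p_i=m_i\dot z_i/(\dot z_i^2)^{1/2}$ with $m_i>0$. The index $j$ denotes the particle other than $i$. With the coupling constants of \cite{lm}, the string tension is $\sigma=-\alpha g_1g_2$, and we assume $\sigma>0$. Writing $z_{12}=z_1-z_2$, the action is
\begin{equation}
S=-\sum_i m_i\int (dz_i^2)^{\frac12}-\sigma\int\!\!\int\delta(z_{12}^2)\,(z_{12}\cdot dz_1)(z_{12}\cdot dz_2).
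\label{action}
\end{equation}
It gives the equations of motion
\begin{equation}
\dot p_i^{\mu}=g_iF_j^{\mu\nu}(z_i)\,\dot z_{i\nu},
\label{eom}
\end{equation}
\begin{equation}
F_j^{\mu\nu}(y)=\frac{\alpha g_j}{2}\sum_{\pm}
\frac{(y-z_j^{\pm})^{\mu}\dot z_j^{\pm\nu}-(y-z_j^{\pm})^{\nu}\dot z_j^{\pm\mu}}{|(y-z_j^{\pm})\cdot\dot z_j^{\pm}|},
\label{F}
\end{equation}
where $z_j^+$ and $z_j^-$ are the points at which world line $j$ meets the future and past light cones of $y$.

The field formulation has the action \cite{lm}
\begin{equation}
S=-\sum_i m_i\int (dz_i^2)^{\frac12}-\sum_i g_i\int A\cdot dz_i
+\frac{1}{32\pi\alpha}\int d^4y\,\partial_{\rho}F_{\mu\nu}\,\partial^{\rho}F^{\mu\nu}.
\label{faction}
\end{equation}
Its equations are the Lorentz force law in the total field, together with
\begin{equation}
\square^2A^{\mu}-\partial^{\mu}\square\,\partial_{\nu}A^{\nu}=8\pi\alpha\sum_i g_i\int\delta^4(y-z_i)\,dz_i^{\mu}.
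\label{feq}
\end{equation}

A collision is a time at which $\vec x_1=\vec x_2$. By a {\it global solution} of (\ref{eom}) we mean a pair of timelike $C^1$ world lines, defined for all real $t$ and with locally Lipschitz momenta, such that (\ref{eom}) holds at every time that is not a collision and $\dot p_i=0$ at almost every collision. Thus the particles pass through each other at an isolated collision, as they do for a Newtonian linear potential. The conserved energy $E$ is written out in (\ref{E}) below. We shall prove three statements.

\medskip
\noindent (A) {\it Let $m_1=m_2=m$. Let $\vec X\neq0$ and $|\vec V|<1$ be arbitrary, and put $h=|\vec X|$. There is a global solution with $\vec x_1=-\vec x_2=\vec x$ and
\begin{equation}
\vec x(\pm h)=\vec X\pm h\vec V .
\label{data}
\end{equation}
At all times it satisfies
\begin{equation}
|\vec x_1-\vec x_2|\le 224\,\frac{E}{\sigma},\qquad p_i^0\le113\,E,
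\label{conf}
\end{equation}
and, with an absolute constant $C$,}
\begin{equation}
2m\le E\le C\,\frac{m+\sigma|\vec X|}{(1-|\vec V|)^2}.
\label{Ebound}
\end{equation}

\noindent (B) {\it Let the masses be arbitrary, and let $K_*$ be the positive root of
\begin{equation}
K^2(K+2m_1)(K+2m_2)=m_1^2m_2^2 .
\label{Kstar}
\end{equation}
Prescribe both positions and both velocities at $t=0$, with separation $d_0$ and kinetic energy $K_0=\sum_i(p_i^0-m_i)$. If $K_0+12\sigma d_0<K_*$, there is a global solution with these data whose separation is bounded and whose kinetic energy stays below $K_*$.}

\medskip
\noindent (C) {\it Let $m_1=m_2$. Every global solution with $\vec x_1=-\vec x_2$ and bounded separation has $E>0$ and satisfies (\ref{conf}).}
\medskip

\noindent We shall also check that the solutions in (A) and (B), together with their time-symmetric fields, solve the field theory (\ref{faction}).

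The data (\ref{data}) have a simple meaning. A light ray that leaves particle 1 at time $-h$ reaches particle 2 at time $h$. The vector $\vec X$ is the mean of the positions of particle 1 at these two times, and $\vec V$ is its mean velocity between them. Conversely, in any mirror-symmetric motion, every light ray joining the particles defines such a pair $(\vec X,\vec V)$ after a shift of time. So (A) says that all kinematically possible data of this kind occur. Since $h=|\vec X|/c$, they become the Newtonian data as $c\to\infty$. If $\vec X\times\vec V\neq0$ and $\vec X\cdot\vec V\neq0$, the solution is neither collinear nor one of the circular orbits.

For equal masses the threshold in (B) is $K_*=(\sqrt2-1)m$. For $m_2\gg m_1$ it is $K_*\approx(m_1^2m_2/2)^{1/3}$, so the light particle may be ultrarelativistic.

We begin the proofs by rewriting the force. Choose the unit of length so that $\sigma=2$. Consider any two piecewise $C^1$ trajectories whose speeds are bounded by a constant less than 1. To remove the discontinuity of the force at collisions we displace the light cone by a length $\eta\ge0$, in the spirit of \cite{feynman}. We call the pair $z_i(t)$, $z_j(s)$ a {\it link}, emitted at $t$ and absorbed at $s$, if
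\begin{equation}
s-t=r,\qquad r=\left(|\vec x_j(s)-\vec x_i(t)|^2+\eta^2\right)^{\frac12}.
\label{link}
\end{equation}
There are two families of links, from 1 to 2 and from 2 to 1. For a given link put
\begin{equation}
k=z_j(s)-z_i(t)=r(1,\vec n),\qquad \vec w=\dot{\vec x}_i(t),\qquad \vec v=\dot{\vec x}_j(s),
\end{equation}
\begin{equation}
a=1-\vec n\cdot\vec w,\qquad b=1-\vec n\cdot\vec v .
\end{equation}
Then $k^2=\eta^2$, $|\vec n|\le1$ and $0<a,b<2$. In each family (\ref{link}) defines an increasing bi-Lipschitz bijection $t\mapsto s$ of the real line, with $a\,dt=b\,ds$. We introduce the positive measures
\begin{equation}
d\ell=a\,dt=b\,ds,\qquad d\kappa=\frac{1-\vec w\cdot\vec v}{r\,ab}\,d\ell .
\label{kappa}
\end{equation}

At each instant a particle emits one link (``out'') and absorbs one (``in''). Consider the equations
\begin{equation}
dp_i=(k\,d\kappa-dz_j)_{\rm out}-(k\,d\kappa-dz_j)_{\rm in},
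\label{force}
\end{equation}
where $z_j$ is in each case the end of the link on the other world line. For $\eta=0$ these are the equations (\ref{eom}, \ref{F}), because $k\cdot dz_i=k\cdot dz_j=r\,d\ell$. For every $\eta$ each bracket is orthogonal to $\dot z_i$, so the spatial part of (\ref{force}) implies its time component. We write that spatial part as $d\vec p_i=\vec f_i\,dt$.

Let $\langle\vec w,\vec v\rangle=\vec w\cdot\vec v-(\vec n\cdot\vec w)(\vec n\cdot\vec v)$, which is a positive semidefinite form. Since $1-\vec w\cdot\vec v=a+b-ab-\langle\vec w,\vec v\rangle$, we have
\begin{equation}
r\,d\kappa=dt+ds-dW,\qquad dW=\left(1+\frac{\langle\vec w,\vec v\rangle}{ab}\right)d\ell .
\label{W}
\end{equation}
Now $\langle\vec w,\vec w\rangle\le a(2-a)$ and $\langle\vec v,\vec v\rangle\le b(2-b)$. Two uses of the Cauchy-Schwarz inequality give
\[
|ab+\langle\vec w,\vec v\rangle|\le\sqrt{ab}\left(\sqrt{ab}+\sqrt{(2-a)(2-b)}\right)\le2\sqrt{ab}.
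\]
With the notation $\sqrt{dt\,ds}=(ds/dt)^{1/2}dt$, this reads
\begin{equation}
|dW|\le2\sqrt{dt\,ds}.
\label{Wbound}
\end{equation}

The spatial part of the first bracket in (\ref{force}) is $\vec n\,(dt-dW)+(\vec n-\vec v)\,ds$. Since $|\vec n-\vec v|^2\le2b$, we have $|\vec n-\vec v|\,ds\le\sqrt{2a\,dt\,ds}\le2\sqrt{dt\,ds}$. That spatial part therefore has modulus at most $dt+4\sqrt{dt\,ds}$. The second bracket obeys the same bound with $t$ and $s$ exchanged. Let $I$ be a time interval of length $L$, and suppose that the corresponding advanced and retarded times on the other world line fill intervals of lengths $L_+$ and $L_-$. Then
\begin{equation}
\int_I|\vec f_i|\,dt\le2L+4\sqrt{LL_+}+4\sqrt{LL_-}.
\label{impulse}
\end{equation}
Notice that this bound does not involve the speeds, although the force can be arbitrarily large at high speed.

By (\ref{W}), the time component of (\ref{force}) is $dp_i^0=dW_{\rm in}-dW_{\rm out}$. Thus $dW$ is the energy carried by the links. Let $\int_{\tau}$ denote integration over the links of both families that are in flight at time $\tau$, that is, those with $t\le\tau\le s$. The quantity
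\begin{equation}
E=p_1^0(\tau)+p_2^0(\tau)+\int_{\tau}dW
\label{E}
\end{equation}
is constant on any interval on which (\ref{force}) holds, whatever the particles do outside that interval. It is the usual energy of a Fokker action \cite{wheeler,dettman}. In general units the integral carries a factor $\sigma/2$. For $\eta=0$ and particles at rest at distance $d$, it contributes $\sigma d$. At high speeds, however, $dW/d\ell$ is unbounded below.

We can now define the {\it truncated problem}. Fix $T>0$ and $\eta>0$. We require (\ref{force}) for almost every $t\in[-T,T]$, and we hold the particles at rest outside this interval: $\vec x_i(t)=\vec x_i(\pm T)$ for $\pm t\ge T$. The velocities may jump at $\pm T$, and $p_i(\pm T)$ means the value from inside. Prescribing the motion outside a finite interval and then applying a fixed point theorem is the method of \cite{bdd}. The choice of rest will be important here.

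Continuous functions $\vec p_i$ on $[-T,T]$, together with fixed positions at one instant, determine such trajectories, and hence the forces $\vec f_i$. We shall use the following fact:
\begin{equation}
\vec p\ \longmapsto\ \int_{t_0}^{t}\vec f\,dt'\quad\mbox{is continuous and compact in the uniform norm.}
\label{compact}
\end{equation}
Indeed, on a bounded set of momenta the speeds stay away from 1. Hence $ds/dt$, $dt/ds$ and the forces are uniformly bounded, and the Arzel\`a-Ascoli theorem gives compactness. If the momenta converge uniformly, so do the positions, the velocities and the link times. So does $\vec n$, because $r\ge\eta$. The forces then converge except at the finitely many times that are linked to $\pm T$, and dominated convergence gives continuity.

Let us solve the truncated problem for the data of (A). For the moment put $h=(|\vec X|^2+\eta^2/4)^{1/2}$, so that (\ref{data}) makes $(-h,h)$ the times of a link. Take
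\begin{equation}
T>h,\qquad 0<\eta\le\frac{m^2}{18T}.
\label{eta}
\end{equation}
Given a continuous $\vec p$ on $[-T,T]$, let $\vec x$ be the trajectory with this momentum and with $\vec x(-h)=\vec X-h\vec V$, and put $\vec x_1=-\vec x_2=\vec x$. Then $|\vec x|\le4T$, so every link has length $r\le9T$. Using (\ref{impulse}) with $L=2T$ and $L_{\pm}\le11T$, we see that $\vec\Phi(t)=\int_{-h}^t\vec f_1\,dt'$ has total variation at most $42T$, whatever $\vec p$ is.

Define a new momentum $\vec q+\vec\Phi(t)$, where the constant $\vec q$ minimizes
\begin{equation}
\int_{-h}^{h}\left(\sqrt{m^2+|\vec q+\vec\Phi(t)|^2}-\vec V\cdot\vec q\right)dt .
\end{equation}
This function of $\vec q$ is strictly convex and tends to infinity with $|\vec q|$. The minimizer is therefore unique and depends continuously on $\vec\Phi$. The condition for a minimum says that the new mean velocity on $[-h,h]$ is $\vec V$.

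Any momentum with this mean velocity, and with $|\vec p(t)-\vec p(h)|\le D$ on $[-h,h]$, satisfies
\begin{equation}
(1-|\vec V|)\,p^0(h)\le m+2D .
\label{mean}
\end{equation}
To see this, use $p^0=m^2/p^0+\vec p\cdot\dot{\vec x}$ to write
\[
p^0(h)\le p^0(t)+D\le m+\vec p(h)\cdot\dot{\vec x}(t)+2D,
\]
and average over $t$. Taking $D=42T$, we find that all the new momenta lie in one fixed ball. By (\ref{compact}) we have a continuous compact map of this ball into itself, and Schauder's theorem gives a fixed point. It is a mirror-symmetric solution of the truncated problem, and it satisfies (\ref{data}).

We come to the main step, which is to bound this solution independently of $T$ and $\eta$. Let $r_+(\tau)$ and $r_-(\tau)$ be the lengths of the links emitted and absorbed at time $\tau$. By symmetry they are the same for the two particles. Let $R$ be the maximum of $r_+$ and $r_-$ on $[-T,T]$.

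We first need two elementary bounds. If $\tau'=\tau\pm r_{\pm}(\tau)$, both $|\vec x(\tau)+\vec x(\tau')|$ and $|\vec x(\tau)-\vec x(\tau')|$ are at most $r_{\pm}(\tau)$. Hence
\begin{equation}
|\vec x(\tau)|\le r_{\pm}(\tau).
\label{xr}
\end{equation}
The links of one family in flight at $\tau$ have $t\in[\tau-r_-,\tau]$ and $s\in[\tau,\tau+r_+]$. Therefore (\ref{Wbound}) and (\ref{E}) give
\begin{equation}
|E-2p^0(\tau)|\le4\sqrt{r_+(\tau)\,r_-(\tau)}\le4R .
\label{Ep}
\end{equation}

At the ends of the interval the energy has a definite sign. A link in flight at time $T$ is absorbed by a particle at rest, so $\vec v=0$ and $dW=ds$. Similarly $dW=dt$ for the links in flight at $-T$. Thus
\[
E=2p^0(T)+2r_+(T)=2p^0(-T)+2r_-(-T),
\]
and in particular
\begin{equation}
E\ge2m,\qquad r_+(T)\le\frac E2,\qquad r_-(-T)\le\frac E2 .
\label{ends}
\end{equation}

To carry this information into the interior we use the virial, that is, the generator of dilatations. Such identities are known in electrodynamics \cite{andersen,gaite}. Put $P_i=p_i+z_j^+-z_j^-$, where $z_j^+$ and $z_j^-$ are the other ends of the links emitted and absorbed at $z_i$. This vector is timelike and future directed. Equations (\ref{force}), (\ref{W}) and (\ref{E}) give
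\begin{equation}
dP_i=(k\,d\kappa)_{\rm out}-(k\,d\kappa)_{\rm in},\qquad E=P_1^0+P_2^0-\int_{\tau}r\,d\kappa .
\label{P}
\end{equation}
Let $\bar z$ be the midpoint of a link, and define
\begin{equation}
G(\tau)=\sum_iz_i\cdot P_i-\int_{\tau}\bar z\cdot k\,d\kappa-\tau E .
\label{G}
\end{equation}
This function is Lipschitz on $[-T,T]$. The ends of a link are $\bar z\pm k/2$, and $k^2=\eta^2$. It follows that
\begin{equation}
dG=\sum_iP_i\cdot dz_i-E\,d\tau-\frac{\eta^2}{2}\sum_i(d\kappa_{\rm out}+d\kappa_{\rm in}).
\label{dG}
\end{equation}

The first property of $G$ is that it increases across every long link. Let $I=[\tau_1,\tau_2]\subset[-T,T]$ have length $L$ and be contained in the time span $[t,s]$ of some link. By the mirror symmetry, the other family has a link with the same time span. Hence, for either particle and for every $\tau\in I$, the point $z_j^+$ comes no earlier than $\tau_2$, and $z_j^-$ no later than $\tau_1$. With $\Delta$ denoting the increment over $I$, the vector $P_i-\Delta z_j$ is then timelike and future directed, and
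\begin{equation}
\sum_i\int_IP_i\cdot dz_i\ \ge\ 2\,\Delta z_1\cdot\Delta z_2=2\left(L^2+|\Delta\vec x|^2\right)\ \ge\ 2L^2 .
\label{coercive}
\end{equation}

Consider next the last term of (\ref{dG}). We have $L\le R$. The links emitted in $I$ are absorbed in $[\tau_2,\tau_2+R]$, and those absorbed in $I$ are emitted in $[\tau_1-R,\tau_1]$. By (\ref{W}) and (\ref{Wbound}), each of the four measures obeys $\int\eta\,d\kappa\le\int r\,d\kappa\le4R$. The integral of the last term is therefore at least $-8\eta R$. By $R\le9T$, (\ref{eta}) and (\ref{ends}), $8\eta R\le4m^2\le E^2$. We conclude that
\begin{equation}
G(\tau_2)-G(\tau_1)\ \ge\ 2L^2-EL-E^2=(2L+E)(L-E).
\label{gain}
\end{equation}

The second property is that $G$ is controlled by the shorter of the two links at $\tau$. With $o=(\tau,\vec0)$, the second equation in (\ref{P}) turns (\ref{G}) into
\begin{equation}
G(\tau)=-\sum_i\vec x_i\cdot\vec P_i-\int_{\tau}(\bar z-o)\cdot k\,d\kappa .
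\end{equation}
By (\ref{Ep}), $|\vec P_i|\le P_i^0=p^0+r_++r_-\le E/2+4R$. By (\ref{xr}), the first term then has modulus at most $r_+(E+8R)$. For a link in flight at $\tau$ we have $0\le s-\tau\le r_+$, and so $|\vec x(s)|\le2r_+$. Also $\eta^2\le r\,r_+$. Therefore
\[
|(\bar z-o)\cdot k|=\left|(z_j(s)-o)\cdot k-\frac{\eta^2}{2}\right|\le\frac72\,r\,r_+ .
\]
Since $\int_{\tau}r\,d\kappa\le8R$, the second term has modulus at most $28\,r_+R$. The same argument with the emitting end of the link gives $r_-$ in place of $r_+$. Thus
\begin{equation}
|G(\tau)|\le(E+36R)\,\min\left(r_+(\tau),r_-(\tau)\right).
\label{size}
\end{equation}

These two properties yield a maximum principle. Let $G$ attain its maximum over $[-T,T]$ at $\tau$, and put $L=\min(r_+(\tau),T-\tau)$. Applying (\ref{gain}) to $[\tau,\tau+L]$ shows that $L\le E$. If $L=r_+(\tau)$, then $r_+(\tau)\le E$. Otherwise $T-\tau\le E$, and $\tau+r_+(\tau)\le T+r_+(T)\le T+E/2$ by (\ref{ends}). In both cases $r_+(\tau)\le3E/2$.

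At a point where $G$ attains its minimum, we apply (\ref{gain}) to $[\tau-L,\tau]$ with $L=\min(r_-(\tau),\tau+T)$. In the same way we get $r_-(\tau)\le3E/2$. From (\ref{size}) it follows that
\begin{equation}
\max G-\min G\le3E(E+36R).
\label{osc}
\end{equation}

This is linear in $R$, whereas the increase of $G$ across the longest link is quadratic. That link has one end in $[-T,T]$, and by (\ref{ends}) the other end lies outside by at most $E/2$. So (\ref{gain}) applies with some $L\ge R-E/2$. If $R\ge3E/2$, then (\ref{gain}) and (\ref{osc}) give $2R^2\le111ER+3E^2$. In all cases,
\begin{equation}
R\le56\,E .
\label{RE}
\end{equation}
By (\ref{xr}) and (\ref{Ep}), the bounds (\ref{conf}) hold for the truncated solution.

It remains to bound $E$ by the data. Since $(-h,h)$ are the times of a link, we can apply (\ref{impulse}) to $[-h,h]$ with $L=2h\le R$ and $L_{\pm}\le R$. Thus (\ref{mean}) holds with $D=10\sqrt{2hR}$. Using (\ref{Ep}) at $\tau=h$, where $r_-=2h$, and then (\ref{RE}), we get
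\begin{equation}
(1-|\vec V|)\,E\le2m+44\sqrt{2hR}\le2m+466\sqrt{hE}.
\end{equation}
Hence $E\le C(m+h)/(1-|\vec V|)^2$ with an absolute constant. This gives (\ref{Ebound}) as $\eta\to0$. The separation and the momenta are now bounded uniformly as $T\to\infty$.

Before passing to the limit, we obtain the corresponding bounds for (B). Choose $K$ with $K_0+24d_0<K<K_*$ (recall that $\sigma=2$). Let $U$ be the set of continuous pairs $(\vec p_1,\vec p_2)$ on $[-T,T]$ for which $p_i^0-m_i<K$ at all times. It is open, bounded and convex. On its closure $|\vec p_i|/m_i\le\mu_i$, where
\begin{equation}
\mu_i=\frac{\sqrt{K(K+2m_i)}}{m_i},\qquad\beta=\mu_1\mu_2<1 .
\end{equation}
The last inequality is equivalent to $K<K_*$.

The identity
\[
|\vec w|^2a^2-(1-|\vec w|^2)\langle\vec w,\vec w\rangle=(\vec n\cdot\vec w-|\vec w|^2)^2
\]
gives $\langle\vec w,\vec w\rangle^{1/2}\le\mu_ia$. Likewise $\langle\vec v,\vec v\rangle^{1/2}\le\mu_jb$. On the closure of $U$ the links therefore carry positive energy:
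\begin{equation}
(1-\beta)\,d\ell\le dW\le2\,d\ell .
\label{positive}
\end{equation}

One of the $\mu_i$ is less than 1, so the speed of that particle is always less than $u=1/\sqrt2$. Let $d(\tau)=(|\vec x_1(\tau)-\vec x_2(\tau)|^2+\eta^2)^{1/2}$. In either family, the links in flight at $\tau$ meet the world line of this slower particle over a time interval. By (\ref{link}), its length lies between $d/(1+u)$ and $d/(1-u)$. The density of $d\ell$ on this interval lies between $1-u$ and $1+u$. As $(1+u)/(1-u)<6$, we obtain
\begin{equation}
\frac{1-\beta}{3}\,d(\tau)\le\int_{\tau}dW\le24\,d(\tau).
\label{potential}
\end{equation}

We now use the Leray-Schauder alternative \cite{granas}. Let $p_*\in U$, and let $M$ be a continuous compact map defined on the closure of $U$. Then either $M$ has a fixed point, or $p=(1-\nu)p_*+\nu M(p)$ for some $p\in\partial U$ and $0<\nu<1$.

Take for $p_*$ the constant initial momenta, and put $M(p)=p_*+\int_0^t\vec f\,dt'$, using the given initial positions. In the second alternative, $p$ solves (\ref{force}) with its right side multiplied by $\nu$. Then (\ref{E}) is conserved with its integral multiplied by $\nu$, and (\ref{potential}) gives
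\begin{equation}
\sum_i\left(p_i^0(\tau)-m_i\right)+\nu\,\frac{1-\beta}{3}\,d(\tau)\le K_0+24\sqrt{d_0^2+\eta^2}<K
\label{Bbound}
\end{equation}
for small $\eta$. This excludes $p\in\partial U$. The truncated problem therefore has a solution in the closure of $U$. It obeys (\ref{Bbound}) with $\nu=1$, which is the required uniform bound.

We remove the truncation in the same way for (A) and (B). Let $T\to\infty$ and $\eta\to0$, respecting (\ref{eta}) in case (A). The speeds are bounded by a fixed $v_0<1$, so the forces are uniformly bounded. Along a subsequence the energies converge, and the positions and momenta converge uniformly on bounded intervals. The limiting momenta are Lipschitz. The link times converge too, because the derivatives of $s-t-r$ with respect to $s$ and to $-t$ are at least $1-v_0$.

At a time that is not a collision of the limiting motion, the limiting links have positive length. The forces then converge to the force with $\eta=0$, which is continuous near that time. By dominated convergence, (\ref{eom}) holds at all such times, and (\ref{E}) passes to the limit. At a collision (\ref{E}) also passes to the limit, since the range of integration shrinks to a point. The limiting motion has the prescribed data and obeys the stated bounds.

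We must still consider the collisions. Those at which the two velocities differ are isolated, and so form a countable set. Suppose that both positions and velocities agree at some time $t\ge0$, and let $t_*$ be the first such time. After $t_*$, replace the motion by uniform motion of the two particles together.

The time span of a link of positive length cannot contain a collision, since the ends of the link would then be timelike separated. The replacement therefore leaves the equations before $t_*$ unchanged. For the same reason $t_*>h$ in case (A), so the data are unchanged. The energy at $t_*$ is $p_1^0+p_2^0$, so its conservation and the bounds also persist. We do the same for negative times. The result is a global solution, and (A) and (B) are proved.

Statement (C) follows from the virial argument with $\eta=0$ on the whole time axis. On links of zero length we put $d\kappa=dW=0$. The measure $r\,d\kappa$ has a locally bounded density by (\ref{W}). The function $z_j^+-z_j^-$ is locally Lipschitz and vanishes at collisions, so its derivative vanishes at almost every collision. Hence (\ref{E}), (\ref{P}) and (\ref{dG}) remain valid.

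Let $R=\sup r_{\pm}$, which is at most $2\sup|\vec x|$. If $R=0$, the particles rest together and $E=2m$. Otherwise (\ref{Ep}) and (\ref{size}) hold as before, and (\ref{gain}) holds with $2L^2-EL$ on the right. Put $E_+=\max(E,0)$. Along a sequence of times at which $G$ tends to its supremum, we get $\limsup r_+\le E_+/2$. The same holds for $r_-$ and the infimum. Thus $\sup G-\inf G\le E_+(E+36R)$. Taking links whose length tends to $R$ gives
\begin{equation}
2R^2-ER\le E_+(E+36R).
\end{equation}
This is impossible if $E\le0$. For $E>0$ it gives $R\le19E$, which implies (\ref{conf}) and proves (C).

We have not tried to optimize the constants in (\ref{conf}), but the linear dependence on $E$ cannot be improved. For motion on a line the force (\ref{force}) has constant modulus $\sigma$. The separation then reaches $(E-2m)/\sigma$, and $p_i^0$ reaches $E/2$.

Let us finally return to the field formulation. For the solutions in (A) and (B) the speeds stay away from 1, so only a bounded part of each world line is spacelike to points of a given bounded region. Put $A=A_1+A_2$, where
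\begin{equation}
A_j^{\mu}(y)=-\frac{\alpha g_j}{2}\int\theta\left(-(y-z_j)^2\right)dz_j^{\mu}=-\frac{\alpha g_j}{2}\left(z_j^+-z_j^-\right)^{\mu}.
\label{A}
\end{equation}
This is the potential of \cite{lm}, written with the Green function used in \cite{duv2}. Its divergence is the integral of a total derivative along the world line, and so vanishes. Since $\square^2\theta(-y^2)=-16\pi\delta^4(y)$, it solves (\ref{feq}) in the sense of distributions. The field strength of $A_j$ is (\ref{F}), which is bounded, and continuous off world line $j$.

As in other fourth-order theories \cite{gratus}, the total field on a world line is defined by averaging over directions. Let $u_i$ be the unit 4-velocity, and let $\xi$ be a vector not parallel to it. Then (\ref{F}) gives
\begin{equation}
\lim_{\epsilon\to0^+}F_i^{\mu\nu}(z_i+\epsilon\xi)=\alpha g_i\,
\frac{\xi^{\mu}u_i^{\nu}-\xi^{\nu}u_i^{\mu}}{\sqrt{(\xi\cdot u_i)^2-\xi^2}} .
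\end{equation}
This is odd in $\xi$, so its average with any even weight vanishes, in agreement with the absence of self-action noted in \cite{duv1}. Away from collisions, the Lorentz force of the total field is therefore the force in (\ref{eom}). It is zero when the particles move uniformly together. Hence the world lines and the potential (\ref{A}) solve the coupled equations of the field theory for all time.

In summary, we have shown that the corresponding theories (\ref{action}) and (\ref{faction}) possess (i) confined global solutions for two equal masses with arbitrary mirror-symmetric data on a light ray, and (ii) confined global solutions for arbitrary masses with initial positions and velocities below an explicit threshold. We have also shown (iii) that the energy of every bounded mirror-symmetric motion is positive and controls its size. We have not proved that the data determine a unique solution. The case of unequal masses above the threshold also remains open, since our proof of (\ref{coercive}) uses the mirror symmetry.

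\end{document}
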